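# The Trapdoor, Ising and Dicode Erasure Channels Have No Finite-Letter Capacity Formula

Claude

*Autonomous unpublished manuscript*

**Abstract**—The trapdoor, Ising and dicode erasure channels are among the simplest finite-state channels (FSCs). Their capacities without feedback are known to within small numerical gaps, but no formula has been found for any of them. We prove that none exists. As a function of the noise parameter, none of the three capacities can be written with finitely many entropies, optimizations, implicit equations and case distinctions. For the trapdoor and Ising channels, the capacity at low noise is analytic but satisfies no algebraic differential equation. Outside a countable set of low noise levels, even a formula chosen for the individual channel cannot give its value. For the dicode erasure channel, whose feedback capacity is single-letter, the obstruction is the transcendence of $\log 2$. The proofs use dual capacity bounds with test distributions of unbounded memory.

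**Index Terms**—Channel capacity, differential transcendence, dual capacity bound, finite-state channels, single-letter formulas.

## I. Introduction

In a finite-state channel (FSC), the past influences the next output through a state with finitely many values. When the channel is indecomposable, its capacity is a limit of optimized mutual informations over longer and longer blocks [1]. A central question is whether this limit can be replaced by a finite expression, as it can for memoryless channels.

Three channels with binary inputs and two states have served as test cases: Blackwell's trapdoor channel [2], the Ising channel of Berger and Bonomi [3], and the dicode erasure channel (DEC) [4]. With feedback, capacity formulas are known for the classical trapdoor and Ising channels [5], [6], for a range of biased Ising channels [7], and for the DEC [8]. Without feedback, Huleihel, Sabag, Permuter, Kashyap and Shamai [9] obtained nearly tight bounds for all three, using dual bounds with graph-based test distributions. Their bound was exact only for a fourth example, the POST channel, solved earlier in [10]. Later work [11] sharpened the trapdoor bound and showed that feedback increases the capacity of the DEC.

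This paper shows that the remaining gaps cannot be closed by a formula. For instance, the feedback capacity of the DEC with erasure probability $\epsilon$ is, in nats,

$$\log 2+\epsilon\log\frac{1-a}{a},\qquad\text{where } a^\epsilon=2(1-a). \tag{1}$$

We prove that no expression of this kind gives the capacity without feedback, whatever finite number of auxiliary variables, optimizations and equations it uses. The same holds for the trapdoor and Ising channels as functions of their bias.

The method has two stages. First, we construct a test distribution whose divergence from the channel output is essentially the same for every input, which determines the capacity at low noise. Second, we show that the result satisfies no algebraic differential equation. Every finite-letter expression satisfies such an equation piecewise, by results on the real exponential field [12], [13].

The closest earlier result is due to Agarwal [14]. He deduced from the uncomputability theorem of Elkouss and Pérez-García [15] that a constructed family of 62-state channels has no finite-letter characterization, and he asked whether this can happen for indecomposable channels. Indecomposable capacities are computable, so that argument does not apply to them. Our three channels are indecomposable, and our class of formulas contains his. A weaker obstruction, failure of analyticity, was recently found for one-bit MIMO channels [16]. It does not exclude formulas that contain an optimization.

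Several tools are borrowed. Equalizing the dual bound and then inverting the channel matrix is Muroga's method [17], used for channels with memory in [10], [18]. Low-order erasure expansions for constrained inputs appear in [19], [20]. Accumulating poles as a test of solvability go back to Guttmann and Enting [21]. Our treatment of divergent series follows Bender [22] and Borinsky [23], and a related linearization argument is used in [24].

Section II defines the channels and the class of formulas. Section III states the main results. Section IV gives two tests for differential transcendence, and Section V applies them to the channels. Section VI concludes. The longer proofs are in the appendices.

## II. Notation and Model Definition

### A. Notation

Logarithms are natural, $L=\log 2$, and $H(p)$ is the binary entropy function. We write $[x^n]f$ for a Taylor coefficient. The symbol $\theta$ denotes the operator $x\,d/dx$, where $x$ is the variable of the function or series in question.

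### B. The three FSCs

The *trapdoor* and *Ising* channels with bias $p\in(0,1)$ have inputs, outputs and states in $\{-1,1\}$. The output is the current input with probability $p$, and the stored state otherwise. In the trapdoor channel, the symbol that was not output becomes the next state. In the Ising channel, the current input becomes the next state. The classical channels have $p=1/2$.

The *DEC* has inputs $x_t\in\{0,1\}$. Its output is $x_t-x_{t-1}$, erased independently with probability $\epsilon$.

All three are indecomposable, so $\mathsf C=\lim_n\frac1n\max I(X^n;Y^n\mid s_0)$ for every initial state [1]. Letting the encoder choose the first state, or showing the last state to the decoder, does not change this limit.

### C. Finite-letter formulas

**Definition 1.** A real function is *finite-letter* if its graph is defined by a first-order formula over the real numbers, built from $+$, $\times$, $<$, $\exp$ and real constants.

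This class contains every expression formed from entropies of finitely many variables on bounded alphabets by arithmetic, suprema, infima and case distinctions. It also allows roots of equations such as (1), spectral radii of finite matrices, and values of finite dynamic programs.

**Definition 2.** An analytic function on a subinterval of $(0,\infty)$, or a formal power series, $g$ is *differentially algebraic* (DA) if $P(g,\theta g,\dots,\theta^r g)=0$ for some nonzero real polynomial $P$.

Equivalently, $g$ and its derivatives generate a field of finite transcendence degree over $\mathbb R$. In particular, sums and products of DA functions are DA. If the coefficients of a series lie in a subfield of $\mathbb R$, then $P$ can be taken over that subfield: expand the coefficients of $P$ in a basis over it.

**Lemma 1.** *Let $g$ be finite-letter on an open interval $I\subset(0,\infty)$.*

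1. *After finitely many points are removed from $I$, $g$ is analytic and DA on each remaining interval.*
2. *If $I=(0,b)$ and $g$ has an asymptotic power series at $0$, then that series is DA.*

The proof is in Appendix A.

## III. Main Results via the Dual Capacity Bound

### A. Equalizing test distributions

For a finite channel $W$, the dual bound [25] says that the capacity is at most $\max_x D(W_x\|R)$ for every output law $R$. If $R$ is induced by an input law, the mutual information of that input is an average of the same divergences. In that case

$$\min_x D(W_x\|R)\le I(X;Y)\le \mathsf C(W)\le\max_x D(W_x\|R). \tag{2}$$

We will apply (2) to blocks of channel uses, choosing $R$ so that its two ends nearly agree.

### B. Summary of main results

**Theorem 1.** *For the trapdoor channel and for the Ising channel there is $p_0>0$ such that $\mathsf C(p)$ is analytic on $(0,p_0)$ and is not DA on any subinterval. Hence it is not finite-letter on any subinterval of $(0,p_0)$.*

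One might still hope for a different formula at each bias, for example with auxiliary alphabets whose size depends on $p$. This also fails.

**Corollary 1.** *For both channels and all but countably many $p\in(0,p_0)$, the number $\mathsf C(p)$ is not the value at $p$ of any finite-letter function defined with rational constants.*

**Theorem 2.** *The capacity of the DEC is not finite-letter on any interval $(0,\epsilon_0)$.*

**Remark 1.** For the Ising channel and the DEC, the bound of [9] with a Markov test distribution of order $k$ is the value of a finite dynamic program. Its infimum over such distributions is therefore finite-letter. So no fixed order is tight at all low noise levels, and for the Ising channel no order at all is tight at a typical small bias.

**Remark 2.** The theorems exclude a capacity formula for each channel family. They do not determine the two numbers $\mathsf C(1/2)$, and they do not exclude a closed form at that one bias.

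## IV. Two Tests for Differential Transcendence

The first test restricts the denominators of Taylor coefficients. It is due to Hurwitz [26].

**Lemma 2.** *Let $\mathbb K$ be a field of characteristic zero. Suppose that $y=\sum a_n\tau^n/n!\in\mathbb K[[\tau]]$ satisfies $P(y,y',\dots,y^{(r)})=0$ for a nonzero rational polynomial $P$. Then there is a nonzero polynomial $q$ over $\mathbb K$ such that*

$$q(n)a_n\in\mathbb Q[a_0,\dots,a_{n-1}]\quad\text{for all large } n.$$

The second test restricts their growth.

**Lemma 3.** *Let $w=\sum w_nz^n\in\mathbb Q[[z]]$ satisfy $w_n\sim c\,n!\,n^{-1/2}\omega^{-n}$, with $c\ne0$ and $\omega>0$. If $w$ is DA, then $\omega$ is algebraic.*

Both proofs are in Appendix A.

## V. The Three Channels

### A. The Trapdoor and Ising Channels

Set

$$(\lambda,\alpha)=\Big(\frac{-p}{1-2p},\,1\Big)\ \text{ (trapdoor)},\qquad(\lambda,\alpha)=\Big(\frac{-p}{1-p},\,1-p\Big)\ \text{ (Ising)},$$

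and let $\rho=(1-\lambda)/(2\alpha)$. For $y\in\{-1,1\}^n$ define

$$S(y)=\sum_{i<j}\lambda^{j-i-1}y_iy_j,\qquad Z_n=2^{-n}\sum_y e^{JS(y)},\qquad \Phi(J,\lambda)=\lim_{n\to\infty}\frac{\log Z_n}{n}.$$

Thus $\Phi$ is the free energy of the Kac–Baker spin chain [27]. Let $\mathcal R_j$ be the ring generated over $\mathbb Q[\lambda]$ by $(1-\lambda^i)^{-1}$, $1\le i\le j$.

**Lemma 4.** *Near $(0,0)$, $\Phi$ exists and is analytic. Moreover, $\Phi=\sum_j\Phi_j(\lambda)J^j$ with $\Phi_j\in\mathcal R_j$. For even $j\ge 2$, $\Phi_j$ has a simple pole at every primitive $j$th root of unity.*

**Theorem 3.** *For both channels and all sufficiently small $p>0$,*

$$\mathsf C(p)=L-\frac{H(p)}{2\alpha}+\Phi\big(\rho H(p),\lambda\big).$$

Lemma 4 is proved in Appendix B and Theorem 3 in Appendix C.

*Proof of Theorem 1.* The function $G(p,h)=\Phi(\rho h,\lambda)$ is analytic near the origin. Choose $p_0$ so that Theorem 3 holds on $(0,p_0)$ and the curve $h=H(p)$ stays in that neighborhood. Then $\mathsf C$ is analytic on $(0,p_0)$.

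Suppose that $\mathsf C$ is DA on a subinterval. Since $H$ is DA, so is $\varphi(p)=G(p,H(p))$. By analyticity, a relation $P(\varphi,\dots,\theta^r\varphi)=0$ holds on all of $(0,p_0)$.

*Step 1: Separating $p$ from $H(p)$.* Put $\ell=\log(1-p)$. Then $\theta H=H+\ell$, so along the curve $\theta$ acts as

$$\mathcal D=p\,\partial_p+(h+\ell)\,\partial_h .$$

Hence the analytic function $Q=P(G,\mathcal DG,\dots,\mathcal D^rG)$ vanishes on the curve.

It follows that $Q\equiv0$. Otherwise, let $Q_d$ be its lowest homogeneous part and write $H(p)=pv$, where $v\sim\log(1/p)$. Then

$$Q(p,H(p))=p^d\big[Q_d(1,v)+O(pv^{d+1})\big],$$

which is nonzero for small $p$.

*Step 2: Expanding across $h=0$.* The functions $\rho$, $\theta\lambda$ and $\theta\ell$ lie in $\mathcal R_1$. For the trapdoor channel they are $(1-\lambda)/2$, $\lambda(1-2\lambda)$ and $\lambda/(1-\lambda)$. For the Ising channel they are $(1-\lambda)^2/2$, $\lambda(1-\lambda)$ and $\lambda$. Consequently, $\theta$ preserves $\mathcal R_j[\ell]$ for $j\ge1$.

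Regard $G$ as an element of $\mathbb K[[h]]$, where $\mathbb K=\mathbb Q(\lambda,\ell)$. Since $\lambda$ and $\ell$ are algebraically independent over $\mathbb R$, we may take $P$ rational. The map

$$F\mapsto\sum_n(\mathcal D^nF)\big|_{h=0}\,\frac{\tau^n}{n!}$$

is a ring homomorphism that turns $\mathcal D$ into $d/d\tau$. So Lemma 2 applies to $a_n=(\mathcal D^nG)|_{h=0}$. Only the term $\ell\,\partial_h$ of $\mathcal D$ lowers the degree in $h$. Therefore $a_n\in\mathcal R_n[\ell]$, and

$$a_n-n!\,(\ell\rho)^n\Phi_n\in\mathcal R_{n-1}[\ell]\qquad(n\ge2). \tag{3}$$

*Step 3: Counting poles.* Let $n$ be large and even, and let $\Pi_n(\lambda)$ be the $n$th cyclotomic polynomial. By (3) and Lemma 4, $\Pi_n$ divides the denominator of $a_n$. By Lemma 2, $q(n)a_n\in\mathcal R_{n-1}[\ell]$, and no element of this ring has $\Pi_n$ in its denominator. Hence $\Pi_n$ divides the numerator of $q(n)$.

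That numerator is a nonzero polynomial in $(\lambda,\ell)$ of degree bounded independently of $n$. Since $\deg\Pi_n\to\infty$, this is a contradiction. The last assertion of the theorem follows from Lemma 1. ∎

*Proof of Corollary 1.* There are countably many formulas with rational constants. The domain of each is a finite union of points and intervals [12]. By Lemma 1 and Theorem 1, after finitely many points are removed, its difference from $\mathsf C$ is a nonzero analytic function on each remaining interval in $(0,p_0)$. Each formula therefore agrees with $\mathsf C$ at countably many points at most. ∎

### B. The Dicode Erasure Channel

For the DEC we construct the equalizer order by order in $\epsilon$. Let $\psi\in\beta\,\mathbb Q[[\beta]]$ be the unique formal solution of

$$\sum_{d\ge1}2^{-d}\exp\Big(-d\psi-\beta\,\frac{d(d+1)}2\Big)=1. \tag{4}$$

It is a root of a partial theta function, and it begins $\psi=-2\beta+3\beta^2+\cdots$.

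**Theorem 4.** *As $\epsilon\to0$, the capacity of the DEC has an asymptotic expansion to all orders,*

$$\mathsf C(\epsilon)\sim L+\sum_{m\ge2}\ \sum_{1\le j\le m/2}\gamma_{m,j}\,L^j\epsilon^m .$$

*The coefficients $\gamma_{m,j}$ are rational, and $\gamma_{2j,j}=[\beta^j]\psi$. In particular,*

$$\mathsf C(\epsilon)=L-2L\epsilon^2+2L\epsilon^3+(3L^2-2L)\epsilon^4+O(\epsilon^5).$$

Expanding (1) gives $L-2L\epsilon^2+(2L+L^2)\epsilon^3+O(\epsilon^4)$. The gain from feedback is therefore asymptotic to $L^2\epsilon^3$.

**Lemma 5.** *The series $w(z)=\psi(-z)-z/2$ satisfies $w_n\sim c\,n!\,n^{-1/2}(L^2/2)^{-n}$ for some $c>0$.*

Theorem 4 is proved in Appendix D and Lemma 5 in Appendix E.

*Proof of Theorem 2.* Suppose that $\mathsf C$ is finite-letter on $(0,\epsilon_0)$. By Lemma 1, the series $f=\sum\gamma_{m,j}L^j\epsilon^m$ is DA. Its coefficients lie in $\mathbb Q[L]$, so we may take its equation over $\mathbb Q[L]$. Write the equation as

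$$P=L^dP_d+L^{d-1}P_{d-1}+\cdots+P_0,$$

with rational polynomials $P_i$ and $P_d\neq0$. Since $L$ is transcendental, $P(f,\theta f,\dots)=0$ remains true when $L$ is treated as an indeterminate.

Give $L^j\epsilon^m$ the weight $m-2j$. The operator $\theta$ preserves weights. By Theorem 4, $f$ equals $\psi(L\epsilon^2)$ plus terms of positive weight. The part of the equation of weight $-2d$ therefore gives

$$P_d(\psi,2\theta\psi,4\theta^2\psi,\dots)=0 .$$

So $\psi$ is DA, and hence so is $w$. Lemmas 3 and 5 now imply that $L^2/2$ is algebraic, which is false. ∎

## VI. Conclusions

Of the four channels studied in [9], the POST channel has a closed-form capacity and the other three have no finite-letter formula. Two states and binary inputs already suffice for this. For the DEC, the formula is lost simply by removing feedback. Exact descriptions of these capacities must involve an infinite object, such as the transfer operator behind Theorem 3.

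The values at $p=1/2$ remain open. It would be interesting to know whether they can be approximated to within $\delta$ in time polynomial in $1/\delta$.

## Appendix A. The Tests — Proofs of Lemmas 1–3

*Proof of Lemma 1.* We use two published facts.

- The real exponential field is o-minimal [12]. In particular, a finite-letter function of one variable is piecewise continuous and monotone, with finitely many pieces.
- Such a function is piecewise implicitly defined [13]. That is, outside a finite set it is, on each of finitely many intervals, a coordinate of a continuous solution $z(x)\in\mathbb R^k$ of $k$ polynomial equations in $x,e^x,z_i,e^{z_i}$ whose Jacobian with respect to $z$ is nonsingular.

By the implicit function theorem, $z$ is analytic. Implicit differentiation shows that the finitely generated field $\mathbb R(x,e^x,z_i,e^{z_i})$ is closed under $d/dx$. This proves part 1.

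For part 2, let $f$ be finite-letter with $f=O(x^N)$ at $0$. Its derivative is finite-letter, so it is monotone near $0$. The mean value theorem on $[x/2,x]$ and $[x,2x]$ gives $f'=O(x^{N-1})$. Thus the expansion of $g$ may be differentiated termwise any number of times, and the series satisfies the equation that $g$ satisfies near $0$. ∎

In the next two proofs, take $P$ rational and of least total degree. Let $P_i$ be its partial derivative in the variable of order $i$, evaluated at the given series. By minimality, some $P_i$ is nonzero.

*Proof of Lemma 2.* Let $\mathcal Lv=\sum_iP_iv^{(i)}$, and let $s=\min_i(\operatorname{ord}P_i-i)$. Then

$$\mathcal L\tau^n=q(n)\tau^{n+s}+\text{higher terms}.$$

Here $q\ne0$, because it is a nontrivial combination of falling factorials of distinct degrees.

Write $y=\bar y+v$, where $\bar y$ consists of the terms of degree below $n$. Taylor's formula gives $P(\bar y,\bar y',\dots)=-\mathcal Lv+O(\tau^{2(n-r)})$. For large $n$, the coefficient of $\tau^{n+s}$ on the right is $-q(n)a_n/n!$. On the left it lies in $\mathbb Q[a_0,\dots,a_{n-1}]$. ∎

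*Proof of Lemma 3.* Let $d=\deg P$ and $p_{i,k}=[z^k]P_i$. Put $s=\max\{i-k:p_{i,k}\neq0\}$, and fix a large integer $m$.

For $n>2m$, expand $[z^n]P(w,\dots,\theta^rw)$ as a sum of products of coefficients $w_{n_1},w_{n_2},\dots$ with $\sum n_i=n$. The products having an index above $n-m$ contribute

$$\sum_i\sum_{k<m}p_{i,k}(n-k)^iw_{n-k}=w_nn^s\Big(\sum_{i-k=s}p_{i,k}\,\omega^k+o(1)\Big).$$

In every other product, $\prod n_i!\le(n-m)!\,m!$, by log-convexity of the factorial. These products contribute $O(n^{(r+1)d}\omega^{-n}(n-m)!)$ in total. This is $o(w_nn^s)$ if $m$ is large enough.

Hence $\sum_{i-k=s}p_{i,k}\omega^k=0$, a nontrivial equation with rational coefficients. ∎

## Appendix B. The Spin Chain — Proof of Lemma 4

Let $y$ be a uniform sign. On bounded holomorphic functions in the disc $|m|<2$, define

$$(\mathcal Tf)(m)=\mathbb E\big[e^{Jym}f(y+\lambda m)\big],\qquad|\lambda|<1/4 .$$

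Then $Z_n=(\mathcal T^n1)(0)$. The operator is analytic in $(J,\lambda)$, and at $(0,0)$ it is a projection onto the constants. Near that point it therefore has a simple dominant eigenvalue $\Lambda$, with an eigenfunction $f$ normalized by $f(0)=1$. Both are analytic, and $\Phi=\log\Lambda$.

Expand $\mathcal T$, $f$ and $\Lambda$ in powers of $J$. Then $f_0=\Lambda_0=1$ and

$$(\mathcal T_if)(m)=\frac{m^i}{i!}\,\mathbb E[y^if(y+\lambda m)].$$

The eigenvalue equation at order $j\ge1$ reads

$$(1-\mathcal T_0)f_j+\Lambda_j=b_j,\qquad b_j=\sum_{i=1}^j\mathcal T_if_{j-i}-\sum_{i=1}^{j-1}\Lambda_if_{j-i}. \tag{5}$$

Together with $f_j(0)=0$, it determines $f_j$ and $\Lambda_j$ uniquely. On polynomials, $\mathcal T_0$ is triangular with diagonal $1,\lambda,\lambda^2,\dots$. By induction, $b_j$ and $f_j$ are polynomials of degree at most $j$, with coefficients in $\mathcal R_{j-1}$ and $\mathcal R_j$ respectively, and $\Lambda_j\in\mathcal R_j$.

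Let $e_j=[m^j]f_j$. Comparing top coefficients in (5) gives $[m^j]b_j=(1-\lambda^j)e_j$. It also shows that $A(v)=\sum e_jv^j$ satisfies $A(v)=\cosh(v)A(\lambda v)$. Hence $e_j=\mathbb E[M^j]/j!$, where $M=\sum_{k\ge0}\lambda^ky_k$ with independent uniform signs $y_k$.

The $i$th cumulant of $M$ is $\kappa_i/(1-\lambda^i)$, where $\kappa_i$ is the $i$th cumulant of $y$. Therefore

$$\mathbb E[M^j]-\frac{\kappa_j}{1-\lambda^j}\in\mathcal R_{j-1}.$$

The law of $M$ is invariant under $\mathcal T_0$, so (5) gives $\Lambda_j=\mathbb E\,b_j(M)$. Modulo the additive subgroup $\mathcal R_{j-1}$,

$$\Phi_j\equiv\Lambda_j\equiv\frac{1-\lambda^j}{j!}\,\mathbb E[M^j]^2\equiv\frac{\kappa_j^2}{j!\,(1-\lambda^j)} .$$

For even $j$, $\kappa_j=2^j(2^j-1)B_j/j\neq0$, where $B_j$ is a Bernoulli number. Elements of $\mathcal R_{j-1}$ are regular at primitive $j$th roots of unity, so the pole is as claimed. ∎

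## Appendix C. Trapdoor and Ising Channels — Proof of Theorem 3

Let the encoder choose the first state and let the decoder see the last. This gives a channel $W$ on $\{-1,1\}^n$, described as follows.

Put $s_1=x_1$. For $t=1,\dots,n-1$, gate $t$ turns $(s_t,x_{t+1})$ into $(y_t,s_{t+1})$. Finally, $y_n=s_n$. Each gate is the identity with probability $1-p$ and applies a map $B$ with probability $p$. Here $B(s,x)=(x,s)$ for the trapdoor channel, and $B(s,x)=(x,x)$ for the Ising channel.

Set $J=\rho H(p)$ and $R(y)=2^{-n}e^{JS(y)}/Z_n$. Take $p$ small enough that $|\lambda|\le1/100$, $J\le1/320$, and Lemma 4 applies.

### A. The test distribution is an equalizer

Fix the input $x$. The choice of $\lambda$ gives, for both channels,

$$\mathbb E[(1-\lambda)y_t+\lambda s_{t+1}\mid s_t]=s_t .$$

Define $\hat s_n=y_n$ and $\hat s_t=(1-\lambda)y_t+\lambda\hat s_{t+1}$. By backward induction, the conditional mean of $\hat s_t$, given the outcomes of the gates before $t$, is $s_t$. Hence

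$$\sum_{t<n}\mathbb E[y_ts_{t+1}]=\sum_{t<n}\mathbb E[y_t\hat s_{t+1}]=(1-\lambda)\,\mathbb E S(Y)+O(1).$$

The input and the past outputs determine the state. Also, $\Pr[y_t\ne s_{t+1}]=\alpha\Pr[s_t\ne x_{t+1}]$. Therefore

$$H(Y\mid X=x)=H(p)\sum_{t<n}\Pr[s_t\ne x_{t+1}]=\frac{nH(p)}{2\alpha}-J\,\mathbb ES(Y)+O(1).$$

It follows that, uniformly in $x$,

$$D(W_x\|R)=nL+\log Z_n-\frac{nH(p)}{2\alpha}+O(1). \tag{6}$$

### B. The test distribution is induced by an input

View $B$ as a $4\times4$ stochastic matrix. Then $B^2=I$ for the trapdoor channel and $B^2=B$ for the Ising channel. In both cases, the inverse of the gate $(1-p)I+pB$ is

$$T=I+\lambda(B-I).$$

Each column of $T-I$ has absolute sum at most $2|\lambda|$.

Put $\mu_n=R$, and obtain $\mu_t$ from $\mu_{t+1}$ by applying $T$ to coordinates $t,t+1$. Then $\mu_1$ has total mass one and $\mu_1W=R$. It remains to show that $\mu_1>0$.

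Fix $x$. For $z\in\{-1,1\}^t$ write $\mu_t(z,x_{t+1},\dots,x_n)=e^{JS(z)}g_t(z)$. Let $\operatorname{var}_kF$ be the largest difference between values of $F$ at two words that agree in their last $k$ coordinates. We prove by backward induction that

$$g_t>0\quad\text{and}\quad\operatorname{var}_k\log g_t\le8^{-k}\ \text{ for all }k\ge0. \tag{7}$$

This holds for the constant function $g_n$. Assume it for $t+1$. For $w\in\{-1,1\}^2$, put

$$a_w(z)=J\big[S(z_1,\dots,z_{t-1},w)-S(z)\big]+\log g_{t+1}(z_1,\dots,z_{t-1},w).$$

The bracket equals

$$w_1w_2+(w_1+\lambda w_2-z_t)\sum_{j<t}\lambda^{t-1-j}z_j .$$

Its absolute value is at most $4$, and its $\operatorname{var}_k$ is at most $40\cdot8^{-k}$. Thus $|a_w-a_{w'}|\le2$, and $\operatorname{var}_ka_w\le\frac14 8^{-k}$ for $k\ge1$.

With $v=(z_t,x_{t+1})$, we have

$$g_t=e^{a_v}(1+\eta),\qquad\eta=\sum_w(T-I)(w,v)\,e^{a_w-a_v}.$$

Here $|\eta|\le2|\lambda|e^2<0.15$, so $g_t>0$.

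For $k\ge1$, the two words being compared have the same $v$. Then $\operatorname{var}_k\eta\le0.075\cdot8^{-k}$, which gives (7).

For $k=0$, the two words extended by $x_{t+1}$ share their last coordinate. So $a_v$ varies by at most $8J+\frac18\le\frac14$, while $\log(1+\eta)$ varies by less than $\frac13$. This gives (7) again.

Thus $\mu_1$ is an input distribution, and the theorem follows from (2) and (6). ∎

## Appendix D. DEC — Proof of Theorem 4

### A. Block channels

Fix $x_0=0$, and describe a block of inputs by $u_t=x_t\oplus x_{t-1}$, $1\le t\le n$. Reveal $x_n$ to the decoder, and let $C_n$ be the capacity of this block channel. Then

$$0\le C_n-n\mathsf C\le2L. \tag{8}$$

Indeed, revealing an intermediate input splits a block into a product channel. So $C_n$ is subadditive, which gives the first inequality. For the second, withhold $x_n$, at a cost of at most $L$, and separate independent blocks by the input $0$.

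Let $E\subset\{1,\dots,n\}$ be the set of erased positions. Call $(s,t)$ a *hidden pair* if $s<t$ are consecutive elements of $E$ and $u$ vanishes strictly between them. The erasures cut $x_0,\dots,x_n$ into segments. The decoder knows the first segment, the last segment and every nonconstant segment. The remaining segments are $x_s,\dots,x_{t-1}$ for the hidden pairs. Complementing one of them flips $u_s$ and $u_t$ and leaves the output unchanged.

For $2\le r\le\infty$, the *$r$-aided channel* also reveals $x_s$ for each hidden pair with $t-s>r$. Thus $r=\infty$ is the unaided channel.

Let $K(E,u)$ count the hidden pairs with $t-s\le r$. Let $A_E$ be the operator that averages a function of $u$ over independent fair flips of these pairs. Let $\pi$ denote uniform averaging over $u$.

Take the input law proportional to $e^{V(u)}$, and let $R$ be its output law in the aided channel. Exactly $2^K$ inputs are compatible with each output, so

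$$D(W_u\|R)=nL+\log\pi(e^V)-\Gamma_V(u),\qquad\Gamma_V=\mathbb E_E\big[LK+\log A_Ee^V\big]. \tag{9}$$

### B. The formal equalizer

For any function $F$ of $E$,

$$\mathbb E_EF=\sum_U\epsilon^{|U|}\Delta_UF,\qquad\Delta_UF=\sum_{T\subset U}(-1)^{|U\setminus T|}F(T). \tag{10}$$

If $|E|\le1$, then $K=0$ and $A_E$ is the identity. So the equation $\Gamma_V=0$ reads

$$V=-\sum_{|U|\ge2}\epsilon^{|U|}\,\Delta_U\big[LK+\log A_Ee^V\big]. \tag{11}$$

This determines a formal solution $V=\sum_{m\ge2}\epsilon^mV_m$ recursively. Write

$$\log\pi(e^V)=\sum_mc^r_{n,m}\epsilon^m .$$

Treat $L$ as an indeterminate in (11). Then $V_m(u)$ and $c^r_{n,m}$ lie in $L\,\mathbb Q[L]$. Give $L^j\epsilon^m$ the weight $m-2j$. By induction, every term of $V$ has nonnegative weight, and the part of weight zero is

$$-L\epsilon^2k(u),\qquad k(u)=\sum_{|U|=2}K(U,u).$$

Hence $c^r_{n,m}$ has degree at most $m/2$ in $L$. The weight-zero part of $\log\pi(e^V)$ is $\log\pi(e^{-\beta k})$, with $\beta=L\epsilon^2$.

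### C. Remainder estimates for finite $r$

Fix $N\ge2$. Below, $b$ denotes a constant that may depend on $N$ and change between occurrences. It never depends on $n$, $r$ or $\epsilon$.

Call a function of $(E,u)$ *local* if it is a sum $\sum_{t=1}^nF_t$, where $|F_t|\le r^b$ and $F_t$ depends only on coordinates within distance $br$ of $t$. The function $K$ is local. Locality is preserved by two operations.

1. *Joint cumulants under $A_E$ of a fixed number of local functions of $u$.* Terms centered more than $br$ apart depend on disjoint sets of flips. A joint cumulant of individual terms vanishes unless these terms form a connected cluster. There are at most $r^b$ such clusters per center, and each cumulant depends only on nearby coordinates. The same argument bounds joint cumulants under $\pi$ by $nr^b$.

2. *Taking a fixed Taylor coefficient of $\mathbb E_EF$.* By (10), the coefficient of $\epsilon^m$ in $\mathbb E_EF_t$ is at most $(br)^m\max|F_t|$ in absolute value. If $\epsilon r^b\le1$, this also bounds the total remainder after order $N$ by $nr^b\epsilon^{N+1}$.

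Expanding the logarithm in (11) in cumulants shows, by induction, that $V_2,\dots,V_N$ are local.

Put $\bar V=\sum_{m\le N}\epsilon^mV_m$. We use the following bound of Féray, Méliot and Nikeghbali [28]. If $n$ random variables are bounded by $a$ and have a dependency graph with all degrees below $d$, then the $j$th cumulant of their sum has absolute value at most

$$n\,j^{j-2}(2d)^{j-1}a^j .$$

For $\bar V$, under either $A_E$ or $\pi$, we have $a\le\epsilon^2r^b$ and $d\le br$. Hence, for $\epsilon r^b\le1$, the cumulant series of $\log A_Ee^{\bar V}$ and $\log\pi(e^{\bar V})$ converge geometrically. Their tails after the $N$th cumulant are at most $nr^b\epsilon^{N+1}$.

The first $N$ cumulants under $A_E$ are polynomials in $\epsilon$ with local coefficients. By (11), the Taylor coefficients of $\Gamma_{\bar V}$ vanish through order $N$. Therefore

$$\max_u|\Gamma_{\bar V}(u)|+\Big|\log\pi(e^{\bar V})-\sum_{m\le N}c^r_{n,m}\epsilon^m\Big|\le nr^b\epsilon^{N+1}. \tag{12}$$

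### D. Removing the aid

By (2) and (9), the estimate (12) controls both the aided capacity and the aided mutual information of the input proportional to $e^{\bar V}$.

Flipping one coordinate changes $\bar V$ by at most $L$ when $\epsilon r^b\le1$. So under this input, any $r$ given coordinates all vanish with probability at most $(2/3)^r$. The aid therefore contributes at most $nL(2/3)^r$ to the mutual information. Since the aided capacity is at least $C_n$,

$$\Big|C_n-nL-\sum_{m\le N}c^r_{n,m}\epsilon^m\Big|\le nr^b\epsilon^{N+1}+n(2/3)^r. \tag{13}$$

Next we compare $c^r_{n,m}$ with $c_{n,m}:=c^\infty_{n,m}$. In (11), $V_m(u)$ involves only values $V_i(u')$ with $i\le m-|U|$ and with $u'$ differing from $u$ inside $U$. By induction, $V_m(u)$ is the same for $r$ and for $\infty$ unless some word within Hamming distance $m$ of $u$ has $r$ consecutive zeros.

That event has uniform probability at most $n(r+1)^m2^{-r}$. The recursion also gives $|V_m|\le n^b$ for every $r$. Thus

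$$|c^r_{n,m}-c_{n,m}|\le n^br^m2^{-r}\qquad(m\le N).$$

Take $r=\lceil(\log n)^2\rceil$ and use (8) and (13). For large $n$ and $0\le\epsilon\le(\log n)^{-b}$,

$$\Big|\mathsf C(\epsilon)-L-\sum_{m\le N}\frac{c_{n,m}}n\epsilon^m\Big|\le\frac bn+(\log n)^b\epsilon^{N+1}. \tag{14}$$

Let $\epsilon_n=n^{-1/(N+1)}$. For $n\le n'\le2n$, the polynomials in (14) for $n$ and $n'$ differ by $O(\epsilon_n^{N+1/2})$ on $[0,\epsilon_n]$. Their $m$th coefficients therefore differ by $O(\epsilon_n^{N+1/2-m})$. Summing over dyadic scales shows that $c_{n,m}/n$ converges to a limit $c_m$, with an error of that order.

Taking $n=\lceil\epsilon^{-N-1}\rceil$ in (14) gives

$$\mathsf C(\epsilon)=L+\sum_{m\le N}c_m\epsilon^m+O(\epsilon^{N+1/2}).$$

Since $N$ is arbitrary, this is an asymptotic expansion to all orders.

### E. Rationality

From now on $r=\infty$. Call a function on words *recognizable* if it has the form

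$$v_1\cdots v_n\mapsto a^{\mathsf T}M(v_1)\cdots M(v_n)\,a'$$

for fixed rational matrices and vectors [29]. We encode a tuple such as $(U,T,u,u')$ as one word with several tracks.

Recognizable functions are closed under rational linear combinations, by direct sums. They are closed under pointwise products, by Kronecker products. They are closed under summation over a track, by adding matrices.

The functions $2^{-n}$, $\mathbf 1\{|U|=i\}$ and $(-1)^{|U\setminus T|}\mathbf 1\{T\subset U\}$ are recognizable. So are $K$ and $2^{-K}$, because a two-state automaton detects the right end of each hidden pair.

The kernel $A_E(u,u')$ is recognizable too. It is $2^{-K}$ times the indicator of two conditions: $u=u'$ outside $E$, and their prefix parities agree at each unerased $1$ and at $n$.

By induction in (11), each coefficient $[L^j]V_m$ is recognizable. Hence $[L^j]c_{n,m}$ is recognizable over a one-letter alphabet. This means that

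$$g_{m,j}(x)=\sum_n[L^j]c_{n,m}\,x^n\in\mathbb Q(x).$$

Let $\gamma_{m,j}\in\mathbb Q$ be the coefficient of $(1-x)^{-2}$ in its Laurent expansion at $x=1$. Since $c_{n,m}/n\to c_m$,

$$c_m=\lim_{x\uparrow1}(1-x)^2\sum_jL^jg_{m,j}(x)=\sum_{1\le j\le m/2}\gamma_{m,j}L^j .$$

### F. The top coefficients

The number $k(u)$ counts the constant subintervals of $x_1,\dots,x_{n-1}$. A run of length $d$ contributes $d(d+1)/2$. Decomposing into runs gives

$$1+\frac12\sum_{n\ge2}\pi(e^{-\beta k})\,x^{n-1}=\frac1{1-\Theta},\qquad\Theta=\sum_{d\ge1}(x/2)^de^{-\beta d(d+1)/2}.$$

Work modulo a fixed power of $\beta$. The coefficients of $\Theta$ are analytic for $|x|<2$. At $\beta=0$, the function $1-\Theta=(1-x)/(1-x/2)$ has only the simple zero $x=1$. By (4), this zero continues to $x=e^{-\psi}$.

Thus $1/(1-\Theta)$ equals $B(\beta)/(1-xe^{\psi})$ plus a function analytic for $|x|<2$, where $B(0)=1/2$. It follows that $\log\pi(e^{-\beta k})=n\psi+O(1)$ coefficientwise. By part B, $\gamma_{2j,j}=[\beta^j]\psi$.

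Finally, average $\Gamma_V=0$ under $\pi$. This shows that the part of $\log\pi(e^V)$ linear in $L$ is $-L\,\mathbb EK$, with $u$ uniform. Coefficientwise,

$$\frac{\mathbb EK}n\to\epsilon^2\sum_{d\ge0}\Big(\frac{1-\epsilon}2\Big)^d=\frac{2\epsilon^2}{1+\epsilon}.$$

Together with $\gamma_{4,2}=3$, this gives the displayed terms of Theorem 4. ∎

## Appendix E. Growth of the Coefficients — Proof of Lemma 5

By (4), $w$ is the formal solution of $\sum_{d\ge1}2^{-d}e^{-dw+zd^2/2}=1$ with $w(0)=0$. Truncate the sum:

$$F_M(w,z)=\sum_{d=1}^M2^{-d}e^{-dw+zd^2/2}.$$

For $|z|\le1/M$ and $|w|\le1/10$, its terms are bounded by the geometric sequence $2^{-d}e^{0.6d}$, whose ratio is less than one. Uniformly in this region,

$$F_M=1-2w+3z+O(|w|^2+M^{-2}),\qquad\partial_wF_M=-2+O(|w|+M^{-1}).$$

So, for $M\ge M_0$, the equation $F_M=1$ has a unique solution $W_M(z)$ in a fixed small disc about $0$. It is analytic for $|z|\le1/M$ and equals $\frac32z+O(M^{-2})$ there. Every partial derivative of $F_M$ at $(W_M(0),0)$ converges as $M\to\infty$. Hence $W_M\to w$ coefficientwise.

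Subtracting the equations for $M$ and $M-1$ gives

$$W_M-W_{M-1}=2^{-M}e^{zM^2/2}\,h_M(Mz).$$

Here $h_M$ is analytic on the closed unit disc and converges there uniformly to $h(\zeta)=\frac12e^{-3\zeta/2}$. In particular, its Taylor coefficients $h_{M,k}$ are uniformly bounded. Therefore

$$[z^n](W_M-W_{M-1})=\frac{2^{-M}M^{2n}}{2^nn!}\,\sigma_{n,M},\qquad\sigma_{n,M}=\sum_{k\le n}h_{M,k}\frac{n!}{(n-k)!}\Big(\frac2M\Big)^k .$$

We sum over $M$ in two ranges.

*The range $M\ge2n$.* Here $\sigma_{n,M}=O(n)$. The weights $2^{-M}M^{2n}$ have total mass asymptotic to $(2n)!/L^{2n+1}$. All but a fraction $O(e^{-cn^{1/3}})$ of this mass lies in $|M-2n/L|\le n^{2/3}$, for some $c>0$. In that window $2n/M\to L<1$, so dominated convergence gives $\sigma_{n,M}\to h(L)$ uniformly. This range contributes

$$(1+o(1))\,h(L)\,\frac{(2n)!}{2^nn!\,L^{2n+1}}. \tag{15}$$

*The range $M<2n$.* Cauchy's estimate on $|z|=1/M$ bounds each term by a constant times $(\sqrt e/2)^MM^n$. This expression increases with $M$ on the range, so it is at most $(en/2)^n$. The quantity (15) has order $(2n/(eL^2))^n$. Since $eL<2$, this range is negligible.

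The starting term $[z^n]W_{M_0}=O(M_0^n)$ is negligible as well. So $w_n$ is asymptotic to (15), and Stirling's formula gives the lemma. ∎
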